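\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb,mathrsfs,stmaryrd}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
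\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\uX}{\underline{X}}
\newcommand{\ucX}{\underline{\mathcal{X}}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\eps}{\varepsilon}
\newcommand{\vir}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The degeneration formula for stable log maps by normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the degeneration formula of Kim, Lho and Ruddat, in its cycle and numerical versions. Splitting and gluing are obtained from two descriptions of a single normalization, so that log structures are only computed on generic curves. We also show that the splitting map can ramify, and we explain how to pull back along it in that case.
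\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When a variety breaks into two smooth pieces $X_1,X_2$ along a smooth divisor $D$, its Gromov--Witten invariants are determined by those of the pairs $(X_i,D)$. This \emph{degeneration formula} goes back to Li--Ruan \cite{LR}, Ionel--Parker \cite{IP} and J.~Li \cite{Li}. Further versions that use expanded targets are in \cite{AF,Ch2,Ra}. Kim, Lho and Ruddat \cite{KLR} established it as an identity of cycles for the unexpanded stable log maps of \cite{AC,Ch1,GS}, by splitting and gluing log structures along arbitrary families of curves. The shortest later derivation that we know of is due to Gross \cite{Gr}. It specializes a general theory, which comprises the decomposition theorem of \cite{ACGS1}, punctured maps and their gluing \cite{ACGS2}, a study of saturated fibre products, and a comparison of punctured maps with log maps.

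The proof below uses none of these results and no expansions. After passing to a universal target, consider the stack $\fM$ of log maps to the degenerate space and the stack $\fG$ of matching tuples of log maps to its two pieces. Both are finite over the stack $\fP$ of ordinary maps. With the nodes ordered, the generic locus $\fM^\circ$ of $\fM$ maps to both, by a computation with one line bundle. Since integrality is transitive,
\begin{center}
\emph{the normalizations of $\fM$, of $\fP$ and of $\fG$ in $\fM^\circ$ coincide.}
\end{center}
This observation, Proposition~\ref{prop-normalization}, replaces both the splitting and the gluing construction. We never compute the log structure of a curve with a component inside $D$. The finiteness that it requires is part of the construction of the moduli spaces (Theorem~\ref{thm-finite}). Only one comparison of obstruction theories remains. It concerns ordinary maps and comes down to the chain rule.

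One assertion of \cite{KLR} needs a correction. The formula involves the pullback along a splitting map $\phi$, which is stated there to be \'etale. Example~\ref{ex-ramified} shows that $\phi$ can ramify, already for two lines meeting in a point. We prove that $\phi$ is always an \'etale map of the stated degree followed by a map that induces an isomorphism of Chow groups. This defines $\phi^*$ in general and gives the usual pullback whenever $\phi$ is \'etale. The formula then holds as written in \cite{KLR}, with no additional hypothesis.

Several ingredients are borrowed. Universal targets are used as in \cite{AMW,AW}. Reading off multiplicities from the divisor of a character is the method of \cite{ACGS1,KLR}. Proposition~\ref{prop-generic} is a version in families of the count of log structures on a transverse map in \cite{NS,ACGS1}. Lemma~\ref{lem-cut} adapts Behrend's argument for cutting edges \cite{Be}, shortened by a use of Segre classes in the spirit of \cite{Si}. Moduli of twisted covers and of log maps have been recognized as normalizations in other settings \cite{ACV,CS}. What we add is the use of normalization in place of splitting and gluing, together with the resulting description of $\phi$.

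\subsection*{Conventions}
The ground field $\kk$ has characteristic zero. Log structures $\alpha\colon\cM\to\cO$ are fine and saturated, $\oM=\cM/\cO^\times$, and an underline denotes the underlying scheme or stack. Morphisms and fibre products of moduli stacks are those of the underlying algebraic stacks. Finite morphisms are representable by definition. Chow groups \cite{Vi,Kr} have rational coefficients.

\section{Geometric setup and the main result}

\subsection{The target}
Let $\bk$ be the standard log point and let $X\to\bk$ be projective and log smooth of semi-stable type, with two smooth components $\uX_1,\uX_2$ that meet in a smooth divisor $D$. Thus $X$ has, \'etale locally, a strict smooth $\bk$-morphism to
\begin{equation}\label{eq-model}
\Spec\big(\NN^2\to\kk[x_1,x_2]/(x_1x_2)\big),
\end{equation}
where the map to $\bk$ is given by the diagonal $\NN\to\NN^2$ and $\uX_i$ is the preimage of the $x_i$-axis. We do not assume that $X$ has a smoothing. We write $X_i$ for $\uX_i$ with the divisorial log structure of $D$, and we regard $D$ as an ordinary scheme.

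\subsection{Cycle version of the formula}
Fix $g$, $n$ and a curve class $\beta$, and let $\sM=\sM_{g,n}(X/\bk,\beta)$ be the stack of basic stable log maps. The formula is a sum over the set $\Omega(g,n,\beta)$ of decorated bipartite graphs with ordered edges that we recall in \S\ref{sec-graphs}. Each vertex $V$ of such a graph $\Gamma$ determines a stack $\sM_V$ of basic stable log maps to $X_1$ or $X_2$. Each edge $e$ at $V$ labels a marking of contact order $w_e>0$. Writing $E=E(\Gamma)$ for the set of edges, we form the Cartesian square
\[
\begin{CD}
\bigodot_V\sM_V @>>> \prod_V\sM_V\\
@VVV @VV{\ev}V\\
D^E @>{\Delta}>> (D\times D)^E.
\end{CD}
\]
Put $l_\Gamma=\lcm(w_e)$, with $l_\Gamma=1$ if there are no edges. The homomorphism $\mu_{l_\Gamma}\to\prod_e\mu_{w_e}$, $\zeta\mapsto(\zeta^{l_\Gamma/w_e})_e$, is injective. Its cokernel $G_\Gamma$ is a finite \'etale group scheme of order $\prod_ew_e/l_\Gamma$.

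In \S\ref{sec-gluing} we construct finite morphisms
\[
\sM\xleftarrow{\ F\ }\sM_\Gamma\xrightarrow{\ \phi\ }\textstyle\bigodot_V\sM_V
\]
and identify them with those of \cite{KLR}. We also construct an action of $G_\Gamma$ on $\sM_\Gamma$ over $\bigodot_V\sM_V$ such that the points of each geometric fibre of $\phi$ form one orbit. Hence $\phi$ factors as
\[
\sM_\Gamma\xrightarrow{\ q\ }[\sM_\Gamma/G_\Gamma]\xrightarrow{\ \bar\phi\ }\textstyle\bigodot_V\sM_V,
\]
where $q$ is finite \'etale of degree $\prod_ew_e/l_\Gamma$, and $\bar\phi$ is proper and bijective on geometric points. On coarse spaces $\bar\phi$ is a finite universal homeomorphism, so $\bar\phi_*$ is an isomorphism of Chow groups by \cite[Proposition~6.1]{Vi}. As is customary for finite quotients (compare \cite[Example~1.7.6]{Fu}), we set
\begin{equation}\label{eq-pullback}
\phi^*=q^*\circ(\bar\phi_*)^{-1},\qquad\text{so that}\qquad \phi_*\phi^*=\frac{\prod_ew_e}{l_\Gamma}.
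\end{equation}
If $\phi$ is \'etale, this is the flat pullback (Remark~\ref{rem-etale}). The main result, proved at the end of \S\ref{sec-virtual}, is the formula of \cite[Theorem~1.5]{KLR} for the virtual fundamental classes.

\begin{theorem}[Cycle version]\label{thm-main}
In $A_*(\sM)$,
\[
\vir{\sM}=\sum_{\Gamma\in\Omega(g,n,\beta)}\frac{l_\Gamma}{|E(\Gamma)|!}\,F_*\phi^*\Delta^!\prod_V\vir{\sM_V}.
\]
\end{theorem}

\subsection{Numerical version of the formula}
For this statement let $\kk=\mathbb C$. Write the class of the diagonal of $D$ as $\sum_j\delta^1_j\otimes\delta^2_j$ with homogeneous $\delta^i_j\in H^*(D,\QQ)$. Let $r(V)\in\{1,2\}$ be the index of the target of $\sM_V$.

\begin{theorem}[Numerical version]
For homogeneous $\gamma_i\in H^*(\uX,\QQ)$ and $m_i\ge0$,
\[
\Big\langle\prod_{i=1}^n\tau_{m_i}(\gamma_i)\Big\rangle^X_{g,\beta}
=\sum_\Gamma\sum_{(j_e)}\pm\frac{\prod_ew_e}{|E(\Gamma)|!}\prod_V
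\Big\langle\prod_{i\in n_V}\tau_{m_i}(\gamma_i|_{X_{r(V)}})\,\Big|\,\prod_{e\ni V}\tau_0(\delta^{r(V)}_{j_e})\Big\rangle^{X_{r(V)}}_{g_V,\beta_V}.
\]
The sign is the one produced by regrouping $\prod_i\gamma_i\prod_e\delta^1_{j_e}\delta^2_{j_e}$ according to vertices.
\end{theorem}

\begin{proof}
The maps $F$ and $\phi$ preserve the underlying stable map to $\uX$, hence the evaluations and cotangent lines at the $n$ markings. Cap Theorem~\ref{thm-main} with $\prod_i\psi_i^{m_i}\ev_i^*\gamma_i$ and take degrees. By the projection formula and \eqref{eq-pullback}, the coefficient $l_\Gamma$ becomes $\prod_ew_e$. After pushing forward to $\prod_V\sM_V$, the operation $\Delta^!$ becomes the cap product with $\prod_e\sum_j\delta^1_j\otimes\delta^2_j$.
\end{proof}

\section{Graphs}\label{sec-graphs}

A \emph{shape} $\Theta$ is a finite connected graph together with
\begin{itemize}
\item a total order on its set of edges $E(\Theta)$ and a positive integer $w_e$ for each edge;
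\item a label $r(V)\in\{1,2\}$ for each vertex, such that adjacent vertices have different labels;
\item genera $g_V\ge0$ with $b_1(\Theta)+\sum_Vg_V=g$, and a decomposition $\{1,\dots,n\}=\coprod_Vn_V$.
\end{itemize}
Shapes have no nontrivial automorphisms, because an automorphism fixes every edge and cannot exchange its ends. We take them up to isomorphism and write $E_V$ for the set of edges at $V$.

An element $\Gamma\in\Omega(g,n,\beta)$ is a shape with an effective curve class $\beta_V$ on $X_{r(V)}$ for each vertex. We require that the $\beta_V$ add up to $\beta$ in $\uX$, that $\beta_V\cdot D=\sum_{e\in E_V}w_e$, and that $\beta_V\neq0$ if $2g_V+|n_V|+|E_V|<3$. This finite set is denoted $\tilde\Omega(g,n,\beta)$ in \cite{KLR}. The stack $\sM_V$ parametrizes basic stable log maps to $X_{r(V)}$ of genus $g_V$ and class $\beta_V$, with contact order $0$ at the markings in $n_V$ and $w_e$ at a marking $p_e$ for each $e\in E_V$. Since $l_\Gamma$ and $G_\Gamma$ depend only on the shape, we also write $l_\Theta$ and $G_\Theta$.

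\section{Stable log maps and universal targets}

\subsection{Finiteness}
Besides the definitions, we need one theorem from the foundations of the subject.

\begin{theorem}\label{thm-finite}
Let $Y\to W$ be a projective morphism of Zariski log schemes of finite type over $\kk$, not necessarily log smooth, with $\oM_Y$ generated by global sections. Fix the genus, the curve class, the markings and their contact orders. Then the forgetful map from the stack of basic stable log maps to $Y/W$ to the stack of stable maps to $\underline Y/\underline W$ is finite.
\end{theorem}

Representability and properness are \cite[Theorems~0.1 and~0.2]{GS}, where global generation guarantees the combinatorial finiteness hypothesis. Finiteness is \cite[Corollary~1.2]{Wi}; see also \cite{Ch1,AC}.

\subsection{Universal targets}
Let $\cA=[\mathbb A^1/\Gm]$ with its toric log structure. An ordinary map from a scheme to $\underline\cA$ is a line bundle $\cL$ with a homomorphism $\cL\to\cO$. A log map $C\to\cA$ is a section $h\in\Gamma(C,\oM_C)$ \cite[Proposition~5.17]{Ol}. For its underlying map, the local generators of $\cL$ are the lifts of $h$ to $\cM_C$, and $\cL\to\cO_C$ is given by $\alpha$.

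Let $\cX=\cA^2\times_\cA\bk$ be the quotient of \eqref{eq-model} by $\Gm$ acting with weights $(1,-1)$. It is log \'etale over $\bk$. The two axes give closed substacks $\cX_1,\cX_2\cong\underline\cA$ of $\ucX$, which meet in $\cD=B\Gm$. An ordinary map to $\ucX$ consists of two line bundles with homomorphisms $\cL_i\to\cO$ and a generator $t$ of $\cL_1\otimes\cL_2$ that maps to $0\in\cO$. It factors through $\cX_i$ exactly when $\cL_{3-i}\to\cO$ is zero, and it is then determined by $\cL_i\to\cO$.

A log map $S\to\bk$ is a section $t$ of $\cM_S$ with $\alpha(t)=0$. Let $\bar t$ be its class in $\oM_S$. For a log curve $C/S$, a log map $C\to\cX$ over $\bk$ is a pair
\begin{equation}\label{eq-h}
h_1,h_2\in\Gamma(C,\oM_C)\qquad\text{with}\qquad h_1+h_2=\bar t.
\end{equation}
This equation forces the contact orders at all markings to vanish.

The classes of $x_1$ and $x_2$ are global sections of $\oM_X$. They define a strict smooth morphism $X\to\cX$, under which $\cX_i$ and $\cD$ have preimages $\uX_i$ and $D$. The restriction $\uX_i\to\cX_i$ underlies the strict smooth morphism $X_i\to\cA$ defined by $D$. Consequently the vector bundle
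\[
T=T_{\uX/\ucX}
\]
is the log tangent bundle of $X/\bk$, and it restricts to the log tangent bundle of each $X_i$.

Let $\bM_{g,n}$ be the stack of prestable curves, with its log smooth structure. Let $\fM$ be the stack of basic prestable log maps to $\cX/\bk$ of genus $g$ with $n$ markings, and let $\fP$ be the corresponding stack of ordinary prestable maps to $\ucX$. For a vertex $V$ of a shape, define $\fM_V$ and $\fP_V$ in the same way with target $\cA$, genus $g_V$ and markings $n_V\cup E_V$. On $\fM_V$ we impose the contact orders of \S\ref{sec-graphs}. The stacks $\fP$ and $\fP_V$ parametrize curves with line bundles and sections, so they are algebraic and locally of finite type.

\begin{lemma}\label{lem-universal}
\begin{enumerate}
\item The forgetful maps $\fM\to\fP$ and $\fM_V\to\fP_V$ are finite.
\item The maps $\fM\to\Log_{\bM_{g,n}\times\bk}$ and $\fM_V\to\Log_{\bM_{g_V,n_V\cup E_V}}$ to Olsson's stacks \cite{Ol} are \'etale. In particular $\fM$ is log smooth over $\bk$, and $\fM_V$ is log smooth over $\kk$.
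\end{enumerate}
\end{lemma}

\begin{proof}
(1) We take the curve itself as a target. Let $S\to\fP$ be given by $f\colon C\to\ucX$. Working locally, we may assume that $S$ is connected and of finite type and that $C/S$ is projective. Put $Y=(C,f^*\cM_\cX)$ and $W=S\times\bk$. The log structure of $Y$ is Zariski, and $\NN^2$ surjects onto $\oM_Y$. The identity of $C$ is a stable map to $\underline Y/S$, since it contracts no component. A basic log enhancement of $f$ is the same thing as a basic log enhancement of this stable map. Hence $S\times_\fP\fM\to S$ is a base change of the map in Theorem~\ref{thm-finite}. The same argument with $W=S$ applies to $\fM_V$.

(2) Olsson's stacks parametrize log curves $C/S$, together with a map $S\to\bk$ in the first case. The remaining data are sections of $\oM_C$. These extend uniquely over strict nilpotent thickenings, and basicness and contact orders are conditions on geometric points. So the two maps are formally \'etale. They are locally of finite type by (1).
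\end{proof}

\subsection{Virtual classes}\label{sec-ob}
Let $\fC\to\fB$ be a family of possibly disconnected nodal curves over an algebraic stack, with a map $\fC\to\ucX$. Let $\sB\to\fB$ be an open substack of the stack of lifts of this map to $\uX$. Write $\pi\colon\cC\to\sB$ and $f\colon\cC\to\uX$ for the universal lift, and put $\bE=(R\pi_*f^*T)^\vee$. The projection formula gives
\begin{equation}\label{eq-adjunction}
\Hom(\bE,K)=H^0(\cC,f^*T\otimes\pi^*K)=\Hom(f^*T^\vee,\pi^*K)
\end{equation}
for complexes $K$ on $\sB$. The differential $df\colon f^*T^\vee\to\LL_{\cC/\fC}=\pi^*\LL_{\sB/\fB}$ therefore corresponds to a map $\bE\to\LL_{\sB/\fB}$. This is the standard perfect obstruction theory of a space of sections, and it is compatible with base change in $\fB$ \cite[\S6]{BF}, \cite{We}.

We use the following properties of the virtual pullback $a^!$ attached to a morphism $a$ of Deligne--Mumford type with a perfect obstruction theory $\bE_a$. Base stacks that are only locally of finite type are tacitly replaced by quasi-compact open substacks containing the relevant images.
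\begin{itemize}
\item[(V1)] The map $a^!$ is defined after base change. It sends the fundamental class of a pure-dimensional base to the virtual class of the induced obstruction theory. It commutes with flat pullback and with finite pushforward \cite[\S3 and Theorem~4.1]{Ma}.
\item[(V2)] If obstruction theories for $a$, $a\circ j$ and $j$ form a morphism from a distinguished triangle $j^*\bE_a\to\bE_{a\circ j}\to\bE_j$ to the triangle of cotangent complexes, then $(a\circ j)^!=j^!a^!$ \cite[Theorem~4.8]{Ma}.
\end{itemize}

Let $\sK$ be the stack of ordinary stable maps to $\uX$ of type $(g,n,\beta)$. The construction above applies to the natural map
\[
\eps\colon\sK\to\fP
\]
and to $\sM_V\to\fM_V$. Since $X\to\cX$ is strict, $\sM=\sK\times_\fP\fM$. The classes $\vir{\sM}$ and $\vir{\sM_V}$ are defined in \cite[\S5]{GS} by the same complexes and differentials, relative to Olsson's stacks. By Lemma~\ref{lem-universal}(2) we may use $\fM$ and $\fM_V$ as bases instead, as in \cite[Proposition~1.6.5]{AW}. Thus $\vir{\sM_V}$ is the virtual class of $\sM_V\to\fM_V$, and
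\begin{equation}\label{eq-vir}
\vir{\sM}=\eps^![\fM].
\end{equation}

\section{From generic curves to graphs}\label{sec-generic}

By Lemma~\ref{lem-universal}(2) and \cite[Theorem~3.5]{KK}, the stack $\fM$ is locally strict and smooth over the zero scheme of a character on an affine toric variety, the character being $\bar t$. Along an orbit of codimension one, this scheme has equation $z^l=0$, where $z$ is a coordinate whose class generates $\oM=\NN$ and $l=\bar t\in\NN$. So the locus of $\fM$ where $\oM$ has stalk $\NN$ is open and dense, and it has multiplicity $\bar t$. Let $\fM^\circ$ be its reduction. Inside that locus, $\fM^\circ$ is defined by the vanishing of $\alpha$ on non-units.

Let us spell out basicness \cite[\S1]{GS} for a map \eqref{eq-h} over a geometric point $S$ with $\oM_S=\NN$. Put $l=\bar t>0$. Each edge $e$ of the dual graph has a length $q_e>0$, namely the class of the smoothing parameter of the node. The section $h_1$ has a value $h_1(V)\in\{0,\dots,l\}$ at each vertex. Along an edge $e$ from $V$ to $V'$ it has a slope $u_e\in\ZZ$, with $h_1(V')-h_1(V)=u_eq_e$. Let $P$ be the monoid of tuples $(\lambda,(a_V),(\lambda_e))$ of non-negative integers such that
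\[
a_V\le\lambda,\qquad a_{V'}-a_V=u_e\lambda_e,\qquad a_V=0\ \text{ if }h_1(V)=0,\qquad a_V=\lambda\ \text{ if }h_1(V)=l.
\]
The map is basic if and only if $P$ is generated by $\rho=(l,(h_1(V)),(q_e))$.

\begin{lemma}\label{lem-basic}
Such a map is basic if and only if $h_1$ takes no value other than $0$ and $l$, adjacent vertices have different values, and $l=\lcm(|u_e|)$.
\end{lemma}

\begin{proof}
Suppose that $P=\NN\rho$. If $u_e=0$ for some edge, increasing the coordinate $\lambda_e$ of $\rho$ gives an element of $P\setminus\NN\rho$. So all slopes are non-zero. Next suppose that $0<h_1(V)<l$, and put $m=\prod_e|u_e|$. Start from a large multiple of $\rho$, add $m$ to $a_V$, and change $\lambda_e$ by $\pm m/u_e$ for each edge at $V$ so as to preserve the equations. This again gives an element of $P\setminus\NN\rho$. Hence the first two conditions are necessary.

When they hold, an element of $P$ is determined by $\lambda$, and the only constraints are $\lambda=|u_e|\lambda_e$. So $\rho$ generates $P$ exactly when $l=\lcm(|u_e|)$.
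\end{proof}

A point of $\fM^\circ$ together with an ordering of its nodes therefore has a shape. It is the dual graph with $w_e=|u_e|$, and with $r(V)=i$ if $h_i(V)=0$. Over $\fM^\circ$ all smoothing parameters vanish. So the nodes form a finite \'etale cover of $\fM^\circ$, and the shape is locally constant. Let $\fM^\circ_\Theta$ be the stack of objects of $\fM^\circ$ with an ordering of the nodes for which the shape is $\Theta$. We have shown the following.

\begin{lemma}\label{lem-multiplicity}
The map $\coprod_\Theta\fM^\circ_\Theta\to\fM^\circ$ is finite \'etale, of degree $m!$ over the locus of curves with $m$ nodes. The multiplicity of $\fM$ along the image of $\fM^\circ_\Theta$ is $l_\Theta$.\qed
\end{lemma}

\section{Splitting and gluing log maps}\label{sec-gluing}

Fix a shape $\Theta$, and abbreviate $E=E(\Theta)$, $l=l_\Theta$ and $G=G_\Theta$.

\subsection{Gluing the underlying maps}
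For an object of $\fM_V$, the homomorphism $\cL_V\to\cO_{C_V}$ vanishes along the section $p_e$, because $w_e>0$. So evaluation at $p_e$ takes values in $\cD\subset\cX_{r(V)}$. Define
\[
\fG_\Theta=\Big(\prod_V\fM_V\Big)\times_{(\cD\times\cD)^E}\cD^E.
\]
An object is a tuple of objects of the $\fM_V$ together with a generator $t_e$ of $\cL_V|_{p_e}\otimes\cL_{V'}|_{p_e}$ for each edge $e$, where $V,V'$ are the ends of $e$. Thus $\fG_\Theta$ is a $\Gm^E$-torsor over $\prod_V\fM_V$.

There is a morphism $\fG_\Theta\to\fP$. It glues the underlying curves along the $p_e$, and it takes $\cL_i$ to be $\cL_V$ where $r(V)=i$ and $\cL_V^{-1}$ elsewhere, identified at the nodes by the $t_e$. The homomorphisms to $\cO$ are extended by zero.

\begin{lemma}\label{lem-G}
The stack $\fG_\Theta$ is normal and finite over $\fP$. The open substack $\fG^\circ_\Theta$ on which the log structures of all $\fM_V$ are trivial is dense.
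\end{lemma}

\begin{proof}
By Lemma~\ref{lem-universal}(2), $\fG_\Theta$ is locally smooth over a toric variety, and $\fG^\circ_\Theta$ is the preimage of the torus. This gives normality and density.

The clutching map $\prod_V\bM_{g_V,n_V\cup E_V}\to\bM_{g,n}$ is finite. Indeed, adding markings locally reduces this to the case of stable curves \cite[\S3]{Kn}. In its base change to $\fP$, let $\fP_\Theta$ be the closed substack on which each $C_V$ maps into $\cX_{r(V)}$. Then $\fP_\Theta$ is finite over $\fP$. The map $\fG_\Theta\to\fP_\Theta$ is a base change of $\prod_V\fM_V\to\prod_V\fP_V$, which is finite by Lemma~\ref{lem-universal}(1).
\end{proof}

\subsection{Gluing generic curves}
An object of $\fM_V$ over a base with trivial log structure is just a smooth marked curve $C_V$. The section $h$ is determined by the contact orders, and the underlying map is $\cO(-\sum_ew_ep_e)\to\cO$. So $\fG^\circ_\Theta$ parametrizes smooth marked curves $C_V$ together with generators
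\[
t_e\in\cN_e^{\otimes w_e},\qquad\text{where}\quad\cN_e=T^*_{p_e}C_V\otimes T^*_{p_e}C_{V'}.
\]

\begin{proposition}\label{prop-generic}
There is a morphism $\fM^\circ_\Theta\to\fG^\circ_\Theta$ over $\fP$ which is a $G$-torsor. It is the quotient by $\mu_l$ of the $\prod_e\mu_{w_e}$-torsor of roots $(\eta_e\in\cN_e)_e$ with $\eta_e^{w_e}=t_e$.
\end{proposition}

\begin{proof}
A log structure on a scheme $S$ with $\oM_S=\NN$ and with $\alpha=0$ on non-units is the same as a line bundle $\Lambda$. Its sections of class $j$ are the generators of $\Lambda^{\otimes j}$. A log curve with a given underlying curve is the same as a morphism to $\cM_S$ from the log structure pulled back from $\bM_{g,n}$ \cite{FK}, \cite[Appendix~A]{GS}. For a curve glued from smooth curves $C_V$, the latter log structure is the sum of those attached to the conormal bundles $\cN_e$ of the boundary divisors. By Lemma~\ref{lem-basic}, an $S$-point of $\fM^\circ_\Theta$ therefore amounts to
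\begin{itemize}
\item smooth marked curves $C_V$ over $S$;
\item a line bundle $\Lambda$ on $S$ and a generator $t$ of $\Lambda^{\otimes l}$;
\item isomorphisms $\sigma_e\colon\cN_e\to\Lambda^{\otimes l/w_e}$.
\end{itemize}
The sections $h_1,h_2$ are determined by $\Theta$.

We compute the underlying map to $\ucX$. On a component with $r(V)=i$ and away from the nodes, $h_i=0$ and $h_{3-i}=l$. There $\cL_i\to\cO$ is an isomorphism and $\cL_{3-i}\to\cO$ is zero. Near the node $e$, write the curve as $z_1z_2=0$, where $z_i$ is a coordinate on the branch with $r=i$. These coordinates lift to sections $\tilde z_i$ of $\cM_C$ with $\tilde z_1\tilde z_2=\sigma_e(dz_1\otimes dz_2)$. The class of $\tilde z_i$ is $0$ on the $i$th branch and $l/w_e$ on the other. Hence $\tilde z_i^{\,w_e}$ has class $h_i$ and generates $\cL_i$.

It follows that $C_V$ maps to $\cX_{r(V)}$ by means of $\cO(-\sum_ew_ep_e)\to\cO$. It also follows that, at the node, the multiplication map $\cL_1\otimes\cL_2\to\Lambda^{\otimes l}$ is $\sigma_e^{\otimes w_e}$. So the underlying map is the one glued from the object of $\fG^\circ_\Theta$ given by the curves $C_V$ and by
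\[
t_e=(\sigma_e^{\otimes w_e})^{-1}(t).
\]
This defines the morphism over $\fP$.

Finally, the generators $\theta$ of $\Lambda$ with $\theta^l=t$ form a $\mu_l$-torsor over $\fM^\circ_\Theta$. A choice of $\theta$ trivializes the pair $(\Lambda,t)$, and giving $\sigma_e$ is then the same as giving the root $\eta_e=\sigma_e^{-1}(\theta^{l/w_e})$ of $t_e$. The total space of this torsor is therefore the stack of roots $(\eta_e)_e$, and $\zeta\in\mu_l$ acts on it through $(\zeta^{l/w_e})_e$.
\end{proof}

\subsection{Gluing all curves}
Let $\iota\colon\mathfrak U\to\fB$ be a quasi-affine morphism of algebraic stacks. The \emph{normalization of $\fB$ in $\mathfrak U$} is the relative spectrum of the integral closure of $\cO_\fB$ in $\iota_*\cO_{\mathfrak U}$. This makes sense for stacks because integral closure commutes with smooth base change. We define
\[
\fM_\Theta=\text{the normalization of $\fP$ in $\fM^\circ_\Theta$}.
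\]

\begin{proposition}\label{prop-normalization}
The stack $\fM_\Theta$ is also the normalization of $\fM$, and of $\fG_\Theta$, in $\fM^\circ_\Theta$. The resulting $\fP$-morphisms
\[
\fM\xleftarrow{\ F\ }\fM_\Theta\xrightarrow{\ \phi\ }\fG_\Theta
\]
are finite. The group $G_\Theta$ acts on $\fM_\Theta$ over $\fG_\Theta$, and the points of each geometric fibre of $\phi$ form one orbit. As cycles,
\begin{equation}\label{eq-cycles}
\phi_*[\fM_\Theta]=|G_\Theta|\,[\fG_\Theta]
\qquad\text{and}\qquad
[\fM]=\sum_\Theta\frac{l_\Theta}{|E(\Theta)|!}\,F_*[\fM_\Theta].
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-generic}, the map $\fM^\circ_\Theta\to\fP$ factors through $\fG_\Theta$ as well as through $\fM$. Both are finite over $\fP$, by Lemmas~\ref{lem-universal} and~\ref{lem-G}. If $A\to A'\to B$ are ring homomorphisms with $A'$ finite over $A$, then $A$ and $A'$ have the same integral closure in $B$. This proves the first assertion.

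In particular, $\fM_\Theta$ is the normalization of the normal stack $\fG_\Theta$ in a $G$-torsor over a dense open substack. So it is normal and finite over $\fG_\Theta$, and it contains $\fM^\circ_\Theta$ as a dense open substack. It is then finite over $\fP$, and hence over $\fM$. The action of $G$ extends by functoriality. Invariant functions on $\fM_\Theta$ are rational functions on $\fG_\Theta$ that are integral, so $(\phi_*\cO)^G=\cO$. Thus $\phi$ is locally of the form $\Spec B\to\Spec B^G$, and its geometric fibres are orbits.

Both equalities in \eqref{eq-cycles} can be checked at generic points. There they are Proposition~\ref{prop-generic} and Lemma~\ref{lem-multiplicity}. The sum is locally finite.
\end{proof}

\subsection{Stable maps}\label{sec-stable}
Let $\Gamma\in\Omega(g,n,\beta)$ have shape $\Theta$. Factor $\Delta$ as in the bottom row of the following diagram, and define $\sN$ by requiring the squares to be Cartesian:
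\begin{equation}\label{eq-factor}
\begin{CD}
\bigodot_V\sM_V @>{j}>> \sN @>{p}>> \prod_V\sM_V\\
@VVV @VVV @VVV\\
D^E @>{\delta}>> (D\times_\cD D)^E @>>> (D\times D)^E.
\end{CD}
\end{equation}
The map $p$ is a $\Gm^E$-torsor. Since $D\to\cD$ is smooth with relative tangent bundle $T|_D$, the map $\delta$ is a closed embedding of smooth schemes, and its normal bundle pulls back to
\[
N=\bigoplus_e\ev_e^*T.
\]
By the definition of $\fG_\Theta$ we have $\sN=\prod_V\sM_V\times_{\prod_V\fM_V}\fG_\Theta$. So $\sN$ parametrizes objects of $\fG_\Theta$ with stable lifts to $\uX$, of classes $\beta_V$, of the maps $C_V\to\ucX$. The closed substack $\bigodot_V\sM_V$ is the locus where these lifts agree at the nodes, that is, where they define a lift on the glued curve. A glued map is stable exactly when its pieces are. The last two conditions on the $\beta_V$ in \S\ref{sec-graphs} hold whenever stable log maps with these data exist. Hence
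\begin{equation}\label{eq-odot}
\sK\times_\fP\fG_\Theta=\coprod_{\Gamma\text{ of shape }\Theta}\ \bigodot_V\sM_V.
\end{equation}
We define $\sM_\Gamma\subset\sK\times_\fP\fM_\Theta$ to be the open and closed substack lying over the term indexed by $\Gamma$. Base change of Proposition~\ref{prop-normalization} along $\eps$ provides the maps $F$, $\phi$ and the action of $G_\Gamma$ announced before Theorem~\ref{thm-main}.

The rest of this section relates these objects to \cite{KLR}. It is not used in \S\ref{sec-virtual}.

\begin{remark}
In \cite[\S\S7--9]{KLR}, the stack $\sM_\Gamma$ is obtained by pulling back a ``splitting stack'' over $\Log_\bk$ and then ordering the splitting nodes, which is a finite \'etale cover. In a toric chart, the splitting stack is the disjoint union of the reduced components of the divisor of $\bar t$. Performed over $\fM$, this construction therefore yields a normal stack that is finite over $\fM$ and contains $\coprod_\Theta\fM^\circ_\Theta$ as a dense open substack. Such a stack is $\coprod_\Theta\fM_\Theta$, so our $\sM_\Gamma$ and $F$ agree with theirs.

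Their map $\phi$ cuts the curve and restricts the log structures. This involves the target only through the pullback of its log structure, so it is the base change of a $\fP$-morphism $\fM_\Theta\to\fG_\Theta$. On $\fM^\circ_\Theta$ that morphism is the one of Proposition~\ref{prop-generic}. It equals ours everywhere, since $\fM_\Theta$ is reduced and $\fG_\Theta\to\fP$ is representable and separated.
\end{remark}

\begin{remark}\label{rem-etale}
Suppose that $\phi\colon\sM_\Gamma\to\bigodot_V\sM_V$ is \'etale. Then $\fM_\Theta\to\fG_\Theta$ is unramified over the image of $\bigodot_V\sM_V$. A dominant unramified map of normal varieties is \'etale, so the geometric fibres in question have $|G|$ points. Hence $\phi$ is a $G$-torsor, $\bar\phi$ is an isomorphism, and \eqref{eq-pullback} is the flat pullback.
\end{remark}

\begin{example}\label{ex-ramified}
The map $\phi$ need not be \'etale. Let $X$ consist of two lines with coordinates $x_1,x_2$, meeting at the origin. Over $K=\kk((s))$, map $\PP^1$ to $X_1$ by
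\[
x_1=z^2(z-1)^2(z-s).
\]
At $z=0,1,s$ attach three copies of $\PP^1$ at $y=0$, and map them to $X_2$ by $x_2=y^2$, $x_2=y^2$ and $x_2=y$. This is a $K$-point of $\bigodot_V\sM_V$ over $\fG^\circ_\Theta$, with weights $(2,2,1)$ and $l=2$. The underlying stable map extends over $\kk[[s]]$, by blowing up the point $z=s=0$. By \eqref{eq-odot} and Lemma~\ref{lem-G}, the map $\bigodot_V\sM_V\to\sK$ is finite, so our point extends to a $\kk[[s]]$-point.

At the first two nodes, $t=x_1x_2$ gives $t_e=-s\,(dz\otimes dy)^2$ and $t_{e'}=(1-s)\,(dz\otimes dy)^2$. By Proposition~\ref{prop-generic}, the fibre of $\phi$ over $K$ is obtained by adjoining the ratio $\eta_e/\eta_{e'}$. It is thus the spectrum of $K\big(\sqrt{s/(s-1)}\big)$. This extension is ramified, so the finite map $\phi$ is not \'etale.

The step of \cite{KLR} that fails is the choice of integral edge lengths in the proof of its Lemma~5.1. In the limit above, the contracted component is attached by an edge of slope $3$, say of length $d$. Gluing requires $3d+2\lambda_e=2\lambda_{e'}$, which has no integral solution when $d$ is odd.
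\end{example}

\section{Comparing virtual classes}\label{sec-virtual}

Fix $\Gamma$ of shape $\Theta$, and write $\sZ=\bigodot_V\sM_V$ and $\fG=\fG_\Theta$. By \eqref{eq-odot}, the class $\eps^![\fG]$ has a component on $\sZ$.

\begin{lemma}\label{lem-cut}
On $\sZ$ we have $\eps^![\fG]=\Delta^!\prod_V\vir{\sM_V}$.
\end{lemma}

\begin{proof}
By \S\ref{sec-stable}, both $\sZ\to\fG$ and $\sN\to\fG$ are stacks of lifts as in \S\ref{sec-ob}, for the glued curve and for the disjoint union of the $C_V$ respectively. Let $\bE$ and $\bE'$ be their obstruction theories. The virtual class of the first is $\eps^![\fG]$. The second is the flat base change of the sum of the obstruction theories of the maps $\sM_V\to\fM_V$. Virtual classes are multiplicative in products \cite[Proposition~5.7]{BF}, so its virtual class is $p^*\prod_V\vir{\sM_V}$ by (V1).

Let $\nu\colon\coprod_V\cC_V\to\cC$ be the gluing map of the universal curves over $\sZ$. Push forward the exact sequence
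\[
0\to f^*T\to\nu_*\nu^*f^*T\to\bigoplus_e(p_e)_*\ev_e^*T\to0
\]
to $\sZ$ and dualize. This gives the upper of the two distinguished triangles in
\[
\begin{CD}
j^*\bE' @>>> \bE @>>> N^\vee[1]\\
@VVV @VVV @.\\
j^*\LL_{\sN/\fG} @>>> \LL_{\sZ/\fG} @>>> \LL_{\sZ/\sN}.
\end{CD}
\]
Under \eqref{eq-adjunction}, precomposition with $j^*\bE'\to\bE$ is pullback along $\nu$. By the chain rule, both composites $j^*\bE'\to\LL_{\sZ/\fG}$ therefore correspond to the differential of $f\circ\nu$. So the square commutes.

Choose any map $N^\vee[1]\to\LL_{\sZ/\sN}$ that completes it to a morphism of triangles. The two given vertical maps are bijective on $h^0$ and surjective on $h^{-1}$, so the third is surjective on $h^{-1}$ by the four lemma. Since $j$ is a closed embedding, $h^0(\LL_{\sZ/\sN})=0$. The third map is thus a perfect obstruction theory for $j$, and (V2) gives
\[
\eps^![\fG]=j^!\,p^*\prod_V\vir{\sM_V}.
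\]

There is no need to identify the map that we chose. For an integral closed substack $B\subset\sN$, the class $j^![B]$ is obtained by embedding the normal cone of $B\cap\sZ$ in $B$ into $N$ and intersecting with the zero section. Whatever the embedding, the result is
\[
\big\{c(N)\cap s(B\cap\sZ,B)\big\}_{\dim B-\operatorname{rk}N},
\]
and the same expression computes $\delta^![B]$ \cite[Example~4.1.8 and Proposition~6.1(a)]{Fu}. Hence $j^!=\delta^!$. Finally $\delta^!p^*=\Delta^!$, because \eqref{eq-factor} factors $\Delta$ into the regular embedding $\delta$ and a smooth map \cite[Proposition~6.5]{Fu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\vir{\sM_\Gamma}$ be the component of $\eps^![\fM_\Theta]$ on $\sM_\Gamma$. Apply $\eps^!$ to the two equalities \eqref{eq-cycles}. By (V1), \eqref{eq-vir} and Lemma~\ref{lem-cut}, we obtain
\[
\phi_*\vir{\sM_\Gamma}=|G_\Gamma|\;\Delta^!\prod_V\vir{\sM_V}
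\qquad\text{and}\qquad
\vir{\sM}=\sum_\Gamma\frac{l_\Gamma}{|E(\Gamma)|!}\,F_*\vir{\sM_\Gamma}.
\]
The fundamental class of $\fM_\Theta$ is the flat pullback of that of the quotient stack $[\fM_\Theta/G_\Theta]$, which also lies over $\fP$. By (V1) again, $\vir{\sM_\Gamma}=q^*\xi$ for a class $\xi$ on $[\sM_\Gamma/G_\Gamma]$. Since $q_*q^*=|G_\Gamma|$, the first equality says that $\bar\phi_*\xi=\Delta^!\prod_V\vir{\sM_V}$. By \eqref{eq-pullback} this means
\[
\vir{\sM_\Gamma}=\phi^*\Delta^!\prod_V\vir{\sM_V}.
\]
Substituting into the second equality proves the theorem.
\end{proof}

\end{document}
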